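\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{surthm}[subsection]{Theorem}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\XX}{\mathcal X}
\newcommand{\sS}{\mathsf S}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ot}{\otimes}
\newcommand{\lam}{\lambda}
\newcommand{\rr}{\mathrm r}
\newcommand{\Dist}{\operatorname{Dist}}
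\newcommand{\lcm}{\operatorname{lcm}}
\begin{document}
\title{An integral Beilinson--Bernstein theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Beilinson--Bernstein theorem holds over $\Z$, for differential
operators with all divided powers, up to denominators $\lcm(1,\dots,n)^N$, where $n$
measures the order of the operators and $N$ is the dimension of the flag variety. The
exponent $N$ is optimal for every semisimple group. We deduce a necessary and
sufficient condition on a ring of $p$-adic differential operators, defined by the decay
of their coefficients, for the theorem to hold. Overconvergence can be weakened to
rapid decrease, and no further.

Nous montrons que le th\'eor\`eme de Beilinson--Bernstein vaut sur $\Z$ aux
d\'enominateurs $\mathrm{ppcm}(1,\dots,n)^N$ pr\`es, l'exposant $N$ \'etant optimal, et
nous caract\'erisons les conditions de d\'ecroissance $p$-adique pour lesquelles il
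subsiste.
\end{abstract}
\tableofcontents

\section*{Introduction}
Let $G\neq1$ be a split, simply connected semisimple group over $\Z$, and let $X=G/B$ be
its flag scheme, of relative dimension $N$. Let $\DD$ be the sheaf of Grothendieck's
differential operators on $X$, and let $U=\Dist(G)$ be Kostant's $\Z$-form of the
enveloping algebra. We write $\DD_n$ and $U_n$ for the parts of order $\leq n$. Over
$\Q$, the Beilinson--Bernstein theorem consists of three assertions.
\begin{enumerate}
\item[(i)] Quasi-coherent $\DD$-modules have no higher cohomology.
\item[(ii)] They are generated by their global sections.
\item[(iii)] The map $U\to\Gamma(X,\DD)$ is onto, and its kernel is generated by a
maximal ideal of the centre.
\end{enumerate}
The theorem is false over $\Z$. Our aim is to find the denominators which make it true.

Put $d_n=\lcm(1,\dots,n)$. We show that $H^i(X,\DD_n)$ is killed by $c\,d_n^{N-i}$ for
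$1\leq i\leq N$, and that the exponent $E_n$ of the cokernel of
$U_n\to\Gamma(X,\DD_n)$ satisfies
$$d_{\lfloor n/\ell\rfloor}^{\,N}\ \big|\ E_n\ \big|\ c\,d_n^{\,N}.$$
The integers $c$ and $\ell$ depend only on $G$. Assertions (i) and (ii) hold for every
$\DD$-module, up to denominators of the same shape (Theorem~\ref{mainZ}). At each prime
the loss is thus logarithmic in $n$. The usual argument with the Casimir operator
produces factorials, whose valuations are linear in $n$.

Now fix a prime $p$. At Berthelot's level $m$, the cokernel in (iii) has exponent
$p^{Nm+O(1)}$, and the $i$-th cohomology group of $\DD^{(m)}$ is killed by
$c\,p^{(N-i)m}$ (Theorem~\ref{mainm}). Consider next operators
$\sum a_k\partial^{[k]}$ of infinite order, whose coefficients decrease at a rate taken
from a prescribed class $\sS$ of sequences. Exponential decrease gives Berthelot's sheaf
$\DD^\dagger_{\Q}$. We prove that the Beilinson--Bernstein theorem, in the form stated
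in~\ref{mainS}, holds for these operators \emph{if and only if $\sS$ is stable under
multiplication by $n$}. The largest such class consists of the rapidly decreasing
sequences. The corresponding operators are dual to the functions of logarithmic growth
studied in \cite{BCV}.

In characteristic $0$, the theorem is due to Beilinson and Bernstein \cite{BB}. It was
found, together with the work of Brylinski and Kashiwara \cite{BK}, in order to prove
the Kazhdan--Lusztig conjecture.

In characteristic $p$, assertion (ii) was proved by Haastert \cite{Haa}. Smith \cite{Sm}
observed that (iii) already fails for $SL_2$. Kashiwara and Lauritzen \cite{KL}
disproved (i) for $SL_5$, and R\k{a}czka \cite{Ra} has recently given smaller
counterexamples.

In mixed characteristic, our starting point is the theorem of Noot-Huyghe \cite{NH} that
formal flag schemes are $\DD^\dagger_\Q$-affine. Its main step \cite[2.2.3]{NH} is that,
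for each fixed $m$, some power of $p$ kills the higher cohomology of $\DD^{(m)}$. Huyghe
and Schmidt \cite{HS2} proved the analogous statement for (iii); see \cite{PSS} for the
projective line. There are versions for deformed, twisted and blown-up situations
\cite{AW,SA,HPSS}. All these results concern one level at a time. Since $\DD$ is the
limit of the $\DD^{(m)}$, the gap between them and the counterexamples in characteristic
$p$ lies in the dependence on $m$, which is what we study here.

The upper bounds rest on two remarks. First, the Koszul complex which resolves $\DD$ in
characteristic $0$, and which is used in \cite{Mil} to prove (iii), is dual over $\Z$ to
a truncated de Rham complex. Its homology is therefore killed by $d_n$, by the
Poincar\'e lemma with denominators familiar from Monsky--Washnitzer cohomology.
Secondly, the splitting operators of \cite{BB}, studied over a field of characteristic
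$0$ in \cite{Sh,BBP}, are integral for the twist $-\rho$. For the other dominant twists
they are quotients of two of Verma's singular vectors \cite{Ve}, so that they are
obtained by $N$ divisions, each of which costs one factor $d_n$. This formula also gives
the lower bound for $E_n$.

Two questions are left open. For the higher cohomology we find the order of growth of
the denominators, but not the best exponent. And we do not know whether the new rings
of operators are coherent, so the equivalence of categories is stated for modules which
have a resolution by induced modules. For $\DD^\dagger_\Q$ these are all the coherent
modules.

\section{Notation and recollections}
\subsection{Notation}
We follow the conventions of \cite{Jan}. Let $T\subset B$ be a split maximal torus. The
roots of $B$ are negative, and $\rho$ is half the sum of the positive roots. Let $C$ be
the unipotent radical of the opposite Borel subgroup. We identify it with the big cell
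of $X$. The simple roots, reflections and root vectors are denoted by $\alpha_i$, $s_i$
and $e_i$. For a weight $\mu$ we put
$$\mu^*=-w_0\mu,\qquad \ell(\mu)=\sum_{\alpha>0}\langle\mu,\alpha^\vee\rangle,\qquad
\ell=\ell(\rho).$$
Thus $\ell(\mu)$ is the height of $\mu+\mu^*$.

If $E$ is a $B$-module, $\LL(E)$ is the equivariant sheaf on $X$ whose fibre at the base
point is $E$. This functor is exact, and $\LL(E\ot F)=\LL(E)\ot F$ if $F$ is a
$G$-module which is free over $\Z$. The sections of $\LL(\lam)$ are the functions on $G$
such that $f(gb)=\lam(b)^{-1}f(g)$. Over $C$, we trivialize $\LL(\lam)$ by restricting
these functions to $C$. Quasi-coherent sheaves on $X$ have no cohomology in degrees $>N$.

\subsection{Binomial coefficients}
We put $d_0=1$. For $n\geq1$ we have $v_p(d_n)=\lfloor\log_pn\rfloor$. By Kummer's
theorem, $\binom nk$ divides $d_n$. We shall use this as follows.

\begin{lem}\label{division}
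Let $\theta$ be a product of $N$ divided powers $e_i^{(a)}$, and let $x\in\Dist(C)_\Q$
be a weight vector. If $\theta x$ lies in $\Dist(C)$ and has weight of height $\leq L$,
then $d_L^Nx\in\Dist(C)$.
\end{lem}
\begin{proof}
It suffices to remove one factor $e_i^{(a)}$ at the cost of one factor $d_L$. Take a
Poincar\'e--Birkhoff--Witt basis of $\Dist(C)$ in which $e_i$ comes first. Write
$x=\sum_ke_i^{(k)}x_k$, where the $x_k$ involve only the other root vectors. Then
$e_i^{(a)}x=\sum_k\binom{a+k}{k}e_i^{(a+k)}x_k$, and $a+k\leq L$ whenever $x_k\neq0$.
\end{proof}

\subsection{Differential operators and distributions}\label{operators}
Let $\DD_\lam$ be the sheaf of differential operators on $\LL(\lam)$, so that
$\DD_0$ in this notation is $\DD$. To avoid any ambiguity, from now on the part of order
$\leq n$ is always written $\DD_{\lam,n}$. The action of $G$ gives maps
$U_n\to\Gamma(X,\DD_{\lam,n})$, equivariant for the adjoint action. Since
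$\omega_X=\LL(-2\rho)$, transposition is an anti-isomorphism from $\DD_{-2\rho}$ to
$\DD$. It preserves the order, and corresponds to the antipode of $U$.

Objects of level $m$ are always taken over $\Z_{(p)}$. Put $q_k=\lfloor k/p^m\rfloor$.
Given local coordinates $x_i$ along a section of a smooth scheme, the $n$-jets of level
$m$ form the lattice in $\Q[x]/(x)^{n+1}$ spanned by the products of the
$x_i^{\{k\}}=x_i^k/q_k!$. This lattice does not depend on the coordinates, and is stable
under multiplication by functions \cite{Ber}. The fibre of $\DD^{(m)}_{\lam,n}$ is dual
to the lattice of jets of sections of $\LL(\lam)$. Similarly, $U^{(m)}_n$ is dual to the
lattice of jets at $1\in G$. The union $U^{(m)}$ is a filtered subalgebra of
$U\ot\Z_{(p)}$, stable under the adjoint action, and it maps to
$\Gamma(X,\DD_\lam^{(m)})$ \cite{HS1,HS2}. Every section of $\DD_\lam\ot\Z_{(p)}$ of
order $<p^{m+1}$ is of level $m$.

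\subsection{Dominant weights and invariant operators}\label{invariant}
Let $\mu$ be dominant. We put $H^0(\mu)=\Gamma(X,\LL(\mu))$ and write $\dim\mu$ for its
rank. By Weyl's formula, $\dim((n-1)\rho)=n^N$. Let $t_\mu\in H^0(\mu)$ be the highest
weight vector with $t_\mu|_C=1$, and let $b_\mu=\dot w_0t_\mu$, where $\dot w_0\in G(\Z)$
represents $w_0$. Then $t_\mu t_\nu=t_{\mu+\nu}$ and $b_\mu b_\nu=b_{\mu+\nu}$. The dual
$H^0(\mu)^\vee$ is a Weyl module, hence is generated over $U$ by a highest weight vector
\cite[II.2.13, II.8.8]{Jan}. We identify it with $Ut_{\mu^*}\subset H^0(\mu^*)$ in such
a way that $\langle t_{\mu^*},b_\mu\rangle=1$.

Fix a reduced expression $w_0=s_{i_N}\cdots s_{i_1}$, and put
$$\theta_\mu=e_{i_N}^{(a_N)}\cdots e_{i_1}^{(a_1)},\qquad
a_k=\langle s_{i_{k-1}}\cdots s_{i_1}\mu,\alpha_{i_k}^\vee\rangle\geq0.$$
This element of $\Dist(C)$ has weight $\mu+\mu^*$. For $u\in U$, let $\rr(u)$ be the
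corresponding left invariant differential operator on $G$.

\begin{lem}\label{theta}
The operator $\rr(\theta_\mu)$ induces a $G$-invariant differential operator over $\Z$
$$\Theta_\mu:\LL(\mu-\rho)\longrightarrow\LL(-\mu^*-\rho),$$
of order $\leq\ell(\mu)$. As functions on $C$, we have $\rr(\theta_\mu)(b_\mu|_C)=\pm1$.
\end{lem}
\begin{proof}
For the action $\rr$, the sections of $\LL(\kappa)$ are the lowest weight vectors of
weight $-\kappa$. If $a=\langle\kappa+\rho,\alpha_i^\vee\rangle\geq0$, the usual
computation in $\mathfrak{sl}_2$ shows that $\rr(e_i^{(a)})$ sends them to lowest weight
vectors. It therefore maps $\LL(\kappa)$ to $\LL(s_i(\kappa+\rho)-\rho)$. Composing $N$
such maps gives $\Theta_\mu$.

For $g\in C$, the value of $\rr(\theta_\mu)b_\mu$ at $g$ is the value at $1$ of
$\pm e_{i_1}^{(a_1)}\cdots e_{i_N}^{(a_N)}g^{-1}b_\mu$. Here $g^{-1}b_\mu$ is $b_\mu$
plus terms of higher weight, and these terms are killed. Each factor sends a generator
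of an extremal weight space to a generator of the next one. We obtain $\pm t_\mu$.
\end{proof}

\subsection{The generic fibre}\label{generic}
We use the following classical facts over $\Q$. The sheaves $S^k\TT_X$ have no higher
cohomology \cite{Hes}, and $S(\fg)\to\Gamma(X,S\TT_X)$ is onto \cite{Kos,Hes}. The
centre of $U_\Q$ acts on $\LL(\lam)$ by a character $\chi_\lam$, whose kernel generates
the kernel of $U_\Q\to\Gamma(X,\DD_\lam)_\Q$ \cite{BB}. The Casimir operator acts on
$\LL(\lam)$ by $|\lam+\rho|^2-|\rho|^2$. Finally, a $G$-invariant section of $\DD_\lam$
is a scalar, because $0$ is not a weight of $S^k(\fg/\fb)$ for $k>0$.

\begin{lem}\label{wedge}
The group $H^i(X,\LL(\wedge^j\fb))$ is finite if $i>j$, and also if $i=j>0$.
\end{lem}
\begin{proof}
We may work over $\Q$. The sequence $0\to\LL(\fb)\to\fg\ot\OO_X\to\TT_X\to0$ gives a
resolution by acyclic sheaves
$$0\to\LL(\wedge^j\fb)\to\wedge^j\fg\ot\OO_X\to\cdots\to\fg\ot S^{j-1}\TT_X\to
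S^j\TT_X\to0.$$
For $j>0$, its last arrow is onto on global sections.
\end{proof}

\section{From the rational case to the integral case}
\subsection{Results at a finite order}
In this subsection the weight $\lam$ is arbitrary. Let $J_n$ be the kernel of
$U_n\to\Gamma(X,\DD_{\lam,n})$. We put $U_n=0$ for $n<0$.

\begin{thm}\label{finite}
There is an integer $c\geq1$, depending only on $G$, such that for all $\lam$ and $n$:
\begin{enumerate}
\item[(i)] $c\,d_n^{N-i}$ kills $H^i(X,\DD_{\lam,n})$ for $1\leq i\leq N$;
\item[(ii)] $c\,d_n^{N}$ kills the cokernel of $U_n\to\Gamma(X,\DD_{\lam,n})$;
\item[(iii)] $c\,d_n^{N+1}J_n\subset\sum_{j\leq N+1}J_jU_{n-j}$.
\end{enumerate}
The same statements hold at level $m$, with $d_n$ replaced by $p^m$.
\end{thm}

Let $\fb$ act on $U$ by $\xi*u=(\xi-\lam(\xi))u$. The Chevalley--Eilenberg chain complex
of this module has subcomplexes $K(n)$ given by
$$K_j(n)=\wedge^j\fb\ot U_{n-j}.$$
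They are complexes of $B$-modules for the adjoint action. Right multiplication gives
$B$-equivariant maps of complexes $K(n)\ot U_k\to K(n+k)$. Let $F(n)$ be the fibre at
the base point of the left $\OO_X$-module $\DD_{\lam,n}$. The map $U_n\to F(n)$ kills
$\fb*U_{n-1}$, so it defines an augmentation $K(n)\to F(n)$. The same constructions can
be made at level $m$.

\begin{lem}\label{poincare}
The augmentation is onto. The homology of its kernel is killed by $d_n$, and at level
$m$ by $p^m$.
\end{lem}
\begin{proof}
All the modules are free of finite rank, so we may dualize. Left multiplication by
$\xi\in\fb$ is the transpose of the vector field of left translations by $\xi$. The dual
of $K(n)$ is therefore the de Rham complex along the fibres of $G\to B\backslash G$,
twisted by $-\lam$, in which the coefficients of $j$-forms are taken to be $(n-j)$-jets
at $1$.

On the open set $B\times C$ of $G$, take coordinates $y$ on $B$ and $x$ on $C$, centred
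at $1$. Multiplication by the unit $(b,g)\mapsto\lam(b)$ removes the twist. We obtain
the complex with basis $x^ky^ldy_I$, where $|k|+|l|+|I|\leq n$, and with differential
$d_y$. It is a direct sum according to the multidegree in $y$, where $dy_i$ has the same
degree as $y_i$.

The summand of multidegree $0$ consists of the jets of the functions $\lam(b)f(g)$.
Inversion in $G$ turns these into the jets of sections of $\LL(\lam)$, and the inclusion
of this summand is dual to the augmentation. A summand of multidegree $l\neq0$ is a sum
of copies of the tensor product, over the $i$ with $l_i>0$, of the complexes
$$\Z\,y_i^{l_i}\xrightarrow{\ l_i\ }\Z\,y_i^{l_i-1}dy_i.$$
Since $l_i$ divides $d_n$, multiplication by $d_n$ on this summand is homotopic to zero.

At level $m$ we use the basis formed from the $x_i^{\{k\}}$ and $y_i^{\{l\}}$. Then
$d(y^{\{l\}})$ equals $l\,y^{\{l-1\}}dy$ if $p^m\nmid l$, and $p^my^{\{l-1\}}dy$ if
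$p^m\mid l$. In both cases the coefficient divides $p^m$ in $\Z_{(p)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
The argument is the same at level $m$, so we give it over $\Z$. Put $\KK(n)=\LL(K(n))$.
Its term in cohomological degree $-j$ is $\LL(\wedge^j\fb)\ot U_{n-j}$. By the lemma,
there is an exact sequence
$$0\to\KK^\circ(n)\to\KK(n)\to\DD_{\lam,n}\to0$$
in which the cohomology sheaves of $\KK^\circ(n)$ lie in degrees $\leq0$ and are killed
by $d_n$. For $0\leq a\leq N+1$, at most $N+1-a$ of these sheaves contribute to
$H^a(X,\KK^\circ(n))$. Hence
\begin{equation}\label{count}
d_n^{N+1-a}H^a(X,\KK^\circ(n))=0.
\end{equation}
Let $c_0\geq 1$ kill the finite groups of Lemma~\ref{wedge}, and consider the spectral
sequence
$$H^i(X,\LL(\wedge^j\fb))\ot U_{n-j}\Longrightarrow H^{i-j}(X,\KK(n)).$$
It shows that $c_0^N$ kills $H^a(X,\KK(n))$ for $a>0$, and also kills the cokernel of
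$U_n\to H^0(X,\KK(n))$. Together with \eqref{count}, this proves (i) and (ii).

For (iii), let $\KK'(n)$ be the quotient of $\KK(n)$ by its term of degree $0$, and put
$M_n=H^{-1}(X,\KK'(n))$. The image of $M_n\to U_n$ is the kernel of
$U_n\to H^0(X,\KK(n))$. It is contained in $J_n$, and by \eqref{count} it contains
$d_n^{N+1}J_n$. Now $M=\bigoplus M_n$ is a graded right module over $R=\bigoplus U_n$,
and $M\to R$ is $R$-linear.

The spectral sequence for the $\KK'(n)$ gives a filtration of $M$. Its graded pieces are
quotients of the submodules $Z_j$ of permanent cycles in
$$F_j=H^{j-1}(X,\LL(\wedge^j\fb))\ot R(-j),\qquad1\leq j\leq N+1.$$
The differentials leaving $F_j$ land in subquotients of the modules
$H^k(X,\LL(\wedge^k\fb))\ot R(-k)$, with $1\leq k<j$. Thus $c_0^NF_j\subset Z_j$. As
$F_j$ is generated in degree $j$, the module $c_0^NZ_j$ is contained in the submodule
generated by the degree $j$ part of $Z_j$. It follows that
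$c_0^{N(N+1)}M\subset\sum_{j\leq N+1}M_jR$. We may take $c=c_0^{N(N+1)}$.
\end{proof}

We now turn from the sheaf $\DD_\lam$ to arbitrary modules.

\subsection{The splittings of Beilinson and Bernstein}
Throughout this subsection, $\mu$ and $\nu=\lam+\rho$ are dominant. Let $(\sigma_j)$ be
a basis of $H^0(\mu)$ consisting of weight vectors, and let $(\sigma_j^\vee)$ be the
dual basis. We identify a section with the operator of multiplication by it.

\begin{thm}\label{split}
Put $D=d_{\ell(\lam+\mu+\rho)}^N$. There are differential operators
$P_j:\LL(\lam+\mu)\to\LL(\lam)$ over $\Z$, of order $\leq\ell(\mu)$, such that
$$\sum_jP_j\sigma_j=D.$$
If $\lam$ is dominant, then moreover $\sum_j\sigma_jP_j=D'$, where
$D'=D\dim\lam/\dim(\lam+\mu)$ is a positive integer.
\end{thm}

We first recall the construction of \cite{BB} over $\Q$. The sheaf
$\LL(\lam+\mu)\ot H^0(\mu)^\vee$ has an equivariant filtration with quotients
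$\LL(\lam+\beta)$, where $\beta$ is a sum of positive roots. The value $\beta=0$ occurs
once, for the image of
$$\iota:\LL(\lam)\to\LL(\lam+\mu)\ot H^0(\mu)^\vee,\qquad
f\mapsto\sum\sigma_jf\ot\sigma_j^\vee.$$
For $\beta\neq0$ we have $|\nu+\beta|^2>|\nu|^2$. So the image of $\iota$ is a full
generalized eigenspace of the Casimir operator, and $\iota$ has a \emph{unique}
$\fg$-linear retraction $\Pi_{\lam,\mu}$. This retraction is given by a polynomial in
the Casimir operator. Put $P_{\lam,\mu}(v)(f)=\Pi_{\lam,\mu}(f\ot v)$. Then
$P_{\lam,\mu}$ is an equivariant map from $H^0(\mu)^\vee_\Q$ to differential operators,
and
\begin{equation}\label{one}
\sum_jP_{\lam,\mu}(\sigma_j^\vee)\,\sigma_j=1.
\end{equation}
The following formula computes it.

\begin{prop}\label{formula}
We have $\Theta_\nu\circ P_{\lam,\mu}(t_{\mu^*})=\pm\,t_{\mu^*}\circ\Theta_{\nu+\mu}$.
\end{prop}
\begin{proof}
We begin with $\lam=-\rho$. The operator $\sum_j\sigma_j^\vee\Theta_\mu\sigma_j$ on
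$\LL(-\rho)$ is invariant, hence scalar. Apply it to the section $1$ over $C$, and
evaluate at the base point. The only $\sigma_j^\vee\in H^0(\mu^*)$ which does not vanish
there is $\pm t_{\mu^*}$, and it is dual to $\pm b_\mu$. By Lemma~\ref{theta}, the
scalar is $\pm1$. The uniqueness of the retraction now gives
\begin{equation}\label{rho}
P_{-\rho,\mu}(v)=\pm\,v\circ\Theta_\mu.
\end{equation}

In general, let $\gamma:H^0(\mu+\nu)^\vee\to H^0(\mu)^\vee\ot H^0(\nu)^\vee$ be the
transpose of multiplication. The composite
$\Pi_{-\rho,\nu}\circ(\Pi_{\lam,\mu}\ot1)\circ(1\ot\gamma)$ is a $\fg$-linear retraction
of the map $\iota$ attached to $(-\rho,\mu+\nu)$. It is therefore equal to
$\Pi_{-\rho,\mu+\nu}$. Since $b_\mu b_\nu=b_{\mu+\nu}$, we have
$\gamma(t_{\mu^*+\nu^*})=t_{\mu^*}\ot t_{\nu^*}$. Hence
$$P_{-\rho,\nu}(t_{\nu^*})\circ P_{\lam,\mu}(t_{\mu^*})
=P_{-\rho,\mu+\nu}(t_{\mu^*+\nu^*}).$$
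It remains to substitute \eqref{rho} twice and to cancel $t_{\nu^*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{split}]
The operator $P_{\lam,\mu}(t_{\mu^*})$ commutes with left translations by $C$. On $C$ it
is therefore of the form $\rr(x)$, where $x\in\Dist(C)_\Q$. The proposition says that
$$\theta_\nu\,x=\pm\theta_{\nu+\mu}.$$
Thus $x$ has weight $\mu+\mu^*$, and so has order $\leq\ell(\mu)$. By
Lemma~\ref{division}, $Dx\in\Dist(C)$.

Since $C$ is dense in every fibre of $X$, a section over $X_\Q$ of a locally free sheaf
is integral as soon as it is integral on $C$. So $DP_{\lam,\mu}(t_{\mu^*})$ is defined
over $\Z$. The integral operators of order $\leq\ell(\mu)$ form a $U$-module, and
$t_{\mu^*}$ generates $H^0(\mu)^\vee$. The operators
$P_j=DP_{\lam,\mu}(\sigma_j^\vee)$ are therefore integral of order $\leq \ell(\mu)$, and
\eqref{one} gives the first identity.

The operator $\sum\sigma_jP_j$ is invariant and integral, so it is an integer $D'$. If
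$\lam$ is dominant, taking traces on global sections gives
$D'\dim(\lam+\mu)=D\dim\lam$.
\end{proof}

\begin{cor}\label{modules}
Let $\MM$ be a left $\DD_\lam$-module, and let $\EE\to\MM$ be an $\OO_X$-linear map.
\begin{enumerate}
\item[(i)] If $H^i(X,\LL(\mu)\ot\EE)=0$, then $D$ kills the image of
$H^i(X,\EE)\to H^i(X,\MM)$.
\item[(ii)] If $\lam$ is dominant and $\LL(\mu)\ot\EE$ is globally generated, then $D'$
times the image of $\EE$ is contained in $\OO_X\cdot\Gamma(X,\MM)$.
\end{enumerate}
\end{cor}
\begin{proof}
Each $P_j$ is a section of $\DD_\lam\ot\LL(-\mu)$, so it defines an additive map
$\LL(\mu)\ot\MM\to\MM$. Both identities of the theorem hold for these maps. In (i), a
class $z$ in the image satisfies $\sigma_jz=0$ for all $j$, so
$Dz=\sum P_j\sigma_jz=0$. In (ii), a global section $z$ of $\LL(\mu)\ot\MM$ satisfies
$D'z=\sum\sigma_j\ot P_jz$, and $P_jz\in\Gamma(X,\MM)$.
\end{proof}

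For the Steinberg weights, the valuation of $D'$ stays bounded. Fix $p$, and fix an
integer $h\geq0$ with $p^h\geq\ell$. We put $\DD^{(\infty)}=\DD\ot\Z_{(p)}$.

\begin{cor}\label{steinberg}
Let $s+h\leq m\leq\infty$. Then multiplication by $p^{Nh}$ on
$\DD^{(m)}\ot\LL((1-p^s)\rho)$ factors through a free $\DD^{(m)}$-module of finite rank.
\end{cor}
\begin{proof}
Take $\lam=0$ and $\mu=(p^s-1)\rho$. The $P_j$ have order $<p^{s+h}$, so they are of
level $m$. The integer $D'=(d_{p^s\ell}/p^s)^N$ has valuation $\leq Nh$. The maps
$P\mapsto(P\sigma_j)$ and $(Q_j)\mapsto\sum Q_jP_j$ have composite $D'$.
\end{proof}

\subsection{Lower bounds}
We first show that the exponent $N$ in Theorem~\ref{finite}(ii) cannot be lowered. For
$n\geq1$ put $\mu=(n-1)\rho$, and define
$$A_n=t_\mu\circ\Theta_{n\rho}\circ(b_\mu t_{2\rho}),\qquad
A'_n=\pm P_{0,\mu}(t_\mu)\circ(b_\mu t_{2\rho})\circ\Theta_\rho.$$
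Then $A_n$ is an integral operator on $\LL(-2\rho)$, of order $\leq n\ell$ and of weight
$2\rho$. The operator $A'_n$ acts on $\OO_{X_\Q}$. By Proposition~\ref{formula}, we can
choose its sign so that
\begin{equation}\label{inter}
\Theta_\rho A'_n=A_n\Theta_\rho.
\end{equation}
Let $\varphi=b_\rho|_C\in\OO_X(C)$. By Lemma~\ref{theta}, $\Theta_\rho\varphi=\pm1$, so
$A'_n\varphi=\pm P_{0,\mu}(t_\mu)(b_\mu)$. Now
$(v,\sigma)\mapsto P_{0,\mu}(v)(\sigma)\in\Q$ is an invariant pairing between
$H^0(\mu)^\vee$ and $H^0(\mu)$. By \eqref{one}, it equals
$\langle v,\sigma\rangle/\dim\mu$. Therefore
\begin{equation}\label{value}
A'_n\varphi=\pm n^{-N}.
\end{equation}

\begin{prop}\label{lower0}
Let $\Lambda$ be $\Z$ or $\Z_{(p)}$, and let $a\in\Lambda$. If $aA_n$ is in the image of
$U\ot\Lambda$, then $n^N$ divides $a$ in $\Lambda$.
\end{prop}
\begin{proof}
Suppose that $u$ acts on $\LL(-2\rho)$ by $aA_n$. Since $\Theta_\rho$ is invariant,
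\eqref{inter} gives $\Theta_\rho u=u\Theta_\rho=a\Theta_\rho A'_n$. The ring $\DD(C)_\Q$
is a domain, so $u$ acts on $\OO_X$ by $aA'_n$. Then $u\varphi=\pm a/n^N$ must be
integral.
\end{proof}

For the vanishing theorem too, an exponent proportional to $N$ is needed in general. The
obstruction comes from the denominators of a Haar integral.

\begin{prop}\label{haar}
Let $G=SL_{2r}$ with $r\geq2$. There is an integer $c'\geq1$ with the following
property. Suppose that $a=\sum Q_j\sigma_j$ is a scalar, where $\sigma_j\in H^0(k\rho)$
and the $Q_j:\LL(k\rho)\to\OO_X$ are differential operators over $\Z_{(p)}$. Then
$n^{r(r-1)/2}$ divides $c'a$ in $\Z_{(p)}$ whenever $(r-1)(n-1)\leq k$.
\end{prop}
\begin{proof}
Let $Y$ be the Grassmannian of $r$-planes in a space of rank $2r$. Take two opposite big
cells $Y_0$ and $Y_\infty$, whose coordinates are the entries of an $r\times r$ matrix
$g$ and of $g^{-1}$ respectively. Let $\MM$ be the direct image of $\OO_{Y_\infty}$.
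Then $\MM(Y_0)=\Z[GL_r]$ and $\Gamma(Y,\MM)=\Z[g^{-1}]$.

Let $\mathcal B$ be the rational Dirac module at the origin $o\in Y_0$. It consists of
the $\Q$-valued linear forms on $\omega(Y_0)$ which vanish on forms of high enough
degree. Let $\delta\in\mathcal B$ be the form $f\,dg\mapsto f(o)$. Define
$$\psi:\MM\to\mathcal B,\qquad\psi(f)(\eta)=\int_{\mathbf U(r)}f\eta,$$
where the integral over the unitary group is normalized so that $\det(g)^{-r}dg$ is the
Haar probability measure. The values are rational, because the invariant projection of
$\Q[GL_r]$ is defined over $\Q$. By Stokes' formula, $\psi$ is $\DD_Y$-linear. The number
$\psi(f)(dg)$ depends only on the component of $f$ of degree $-r^2$. So there is an
integer $c'\geq1$ such that $c'\psi(f)(dg)\in\Z$ for all $f\in\Gamma(Y,\MM)$.

Let $\Delta_i$ be the leading principal minors, and put
$$f_n=\det(g)^{-r}\prod_{i=1}^{r-1}\big(\Delta_i(g)\Delta_i(g^{-1})\big)^{n-1}.$$
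On $\mathbf U(r)$, the product is the squared modulus of the highest matrix coefficient
of an irreducible representation of dimension $n^{r(r-1)/2}$. Homogeneity and Schur
orthogonality give $\psi(f_n)=n^{-r(r-1)/2}\delta$. Let $\tau$ be the Pl\"ucker
coordinate which is invertible on $Y_0$. Each $\Delta_i(g)\det(g^{-1})$ is a polynomial
in $g^{-1}$, so $\tau^kf_n$ is a global section of $\MM(k)$.

Let $\pi:X\to Y$ be the projection. Then $\pi^*\OO_Y(1)=\LL(\varpi)$, where $\varpi$ is
a fundamental weight. The weight $k\rho-k\varpi$ is dominant, so restriction of
$H^0(k\rho-k\varpi)$ to $\pi^{-1}(o)$ is onto \cite[II.14.15]{Jan}. Choose $\sigma'_j$
such that $\sigma'_j\tau^k=\sigma_j$ on $\pi^{-1}(o)$. The ideal of this fibre kills
$\pi^*\delta$. Hence
$$f=\sum_jQ_j(\sigma'_j\tau^kf_n)\in\Gamma(X,\pi^*\MM)\ot\Z_{(p)}
=\Gamma(Y,\MM)\ot\Z_{(p)}$$
satisfies $\psi(f)=a\,n^{-r(r-1)/2}\delta$. We conclude by evaluating on $dg$.
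\end{proof}

\begin{cor}\label{linear}
Let $G=SL_{2r}$ with $r\geq2$, and let $p^{\epsilon_m}$ be the exponent of
$\bigoplus_{i>0}H^i(X,\DD^{(m)})$. Then $N\epsilon_m\geq\frac12r(r-1)m-O(1)$.
\end{cor}
\begin{proof}
We work over $\Z_{(p)}$, and use Castelnuovo--Mumford regularity for
$\OO(1)=\LL(\rho)$. Choose $\kappa\geq1$ such that $\OO_X$ is $\kappa$-regular. If $\GG$
is $k$-regular, then $\Gamma(X,\GG(k))\ot\OO(-k)\to\GG$ is onto, and the long exact
sequence shows that its kernel is $(k+\kappa)$-regular. For large $m$, put $s=m-N-h$.
Starting from $\GG_0=\OO_X$, we obtain exact sequences
$$0\to\GG_{i+1}\to\FF_i\to\GG_i\to0\qquad(0\leq i\leq N),$$
where $\FF_i$ is a sum of copies of $\OO(1-p^{s+i})$.

Tensor them with $\DD^{(m)}$. By Corollary~\ref{steinberg}, $p^{\epsilon_m+Nh}$ kills
$H^i(X,\DD^{(m)}\ot\FF_i)$ for $i>0$. By dimension shifting,
$a=p^{N(\epsilon_m+Nh)}$ kills $H^1(X,\DD^{(m)}\ot\GG_1)$. So $a$ lifts to a global
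section of $\DD^{(m)}\ot\FF_0$. We apply the proposition with $k=p^s-1$, taking for $n$
the largest admissible power of $p$.
\end{proof}

The last bound is an integral form of the example of Kashiwara and Lauritzen.

\begin{prop}\label{KL}
If $G=SL_5$, no power of $p$ kills $\bigoplus_{i\geq2}H^i(X,\DD^{(\infty)})$.
\end{prop}
\begin{proof}
Suppose the contrary. Every quasi-coherent $\DD^{(\infty)}$-module has a resolution by
direct sums of the modules of Corollary~\ref{steinberg}. So some power of $p$ kills
$H^2$ of every such module. By pull-back, the same holds on the Grassmannian $Y$ of
planes in a space of rank $5$.

Let $Z\subset Y$ be the locus of the planes which meet a fixed coordinate plane $W$. It
has codimension $2$ and is smooth away from $W$. Near $W$ it is the scheme of
$2\times3$ matrices of rank $\leq1$. By \cite[Theorem 1.2]{LSW}, the third local
cohomology of the polynomial ring over $\Z$ along this scheme is a nonzero $\Q$-vector
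space. This space is the middle term of the exact sequence
$$H^3_Z(Y,\OO_Y)\to\Gamma(Y,\HH^3_Z\OO_Y)\to H^2(Y,\HH^2_Z\OO_Y).$$
The sequence is graded by the action of $\mathbf G_m$ which scales $W$. Its first term
is $H^2(Y\setminus Z,\OO_Y)$. Now $Y\setminus Z$ is a vector bundle over $\mathbf P^2$,
whose fibres are scaled by $\mathbf G_m$. So the first term is finitely generated in
each degree. The last term therefore contains the quotient of a nonzero $\Q$-vector
space by a finitely generated subgroup. After localization at $p$, this is a
contradiction.
\end{proof}

\section{Passage to the formal scheme}
Let $V$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with
fraction field $K$, and normalize $|p|=1/p$. Let $\XX$ be the $p$-adic completion of
$X_V$. Let $\widehat\DD_\lam$ and $\widehat U$ be the $p$-adic completions of
$\DD_\lam\ot V$ and $U\ot V$. They are the unit balls for norms on
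$\widehat\DD_{\lam,\Q}$ and $\widehat U_\Q$.

\subsection{Decay classes}
A \emph{decay class} is a nonempty set $\sS$ of nonincreasing sequences of positive real
numbers tending to $0$, which is stable under $(a,b)\mapsto\max(a,b)$ and under
$(a_n)\mapsto(a_{\lfloor n/2\rfloor})$. A sequence is \emph{$\sS$-small} if it is
$O(a_n)$ for some $a\in\sS$. We call $\sS$ \emph{tempered} if $(na_n)$ is $\sS$-small
for every $a\in\sS$.

If $P$ is an element of $\widehat U_\Q$, or a section of $\widehat\DD_{\lam,\Q}$, let
$\delta_n(P)$ be its norm modulo the part of order $\leq n$. In local coordinates,
$\delta_n(\sum f_k\partial^{[k]})=\sup_{|k|>n}\|f_k\|$. We define $U^\sS$ and
$\DD^\sS_\lam$ by requiring $(\delta_n(P))$ to be $\sS$-small. They are a ring and a
sheaf of rings, because
$$\delta_n(PQ)\leq\max\big(\delta_{\lfloor n/2\rfloor}(P)\|Q\|,\
\|P\|\delta_{\lfloor n/2\rfloor}(Q)\big).$$
They contain every series $\sum P_n$ such that $P_n$ has order $\leq n$ and
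$(\|P_n\|)$ is $\sS$-small. We omit $\lam$ from the notation when it is $0$.

For example, the sequences $(\eta^n)$ with $0<\eta<1$ give $\DD^\dagger_{\XX,\Q}$
\cite[2.4.4]{Ber}. This class is tempered. So is the class of the $(\eta^{n^s})$, for
fixed $0<s<1$. So is the class of all sequences which decrease faster than every power
of $n$, and this class contains every tempered class. The class of the multiples of
$((n+1)^{-s})$, closed up under the two operations, is not tempered. Neither is the class
of all sequences, which gives $\widehat\DD_\Q$.

On an affine open set, the order filtration splits as a filtration of $\OO$-modules. For
each graded piece, the augmented \v Cech complex of a finite affine covering is exact
over $V$. So cocycles can be lifted term by term without increasing norms. By Cartan's
criterion, $\DD^\sS_\lam$ is acyclic on affine open sets. Its cohomology on $\XX$ is
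therefore computed by a fixed finite affine covering.

\subsection{Acyclicity and global sections}
\begin{prop}\label{temp}
If $\sS$ is tempered, then for every $\lam$ we have $H^i(\XX,\DD_\lam^\sS)=0$ for $i>0$,
and $\Gamma(\XX,\DD_\lam^\sS)=U^\sS/(\ker\chi_\lam)U^\sS$.
\end{prop}
\begin{proof}
We have $|d_n|^{-1}\leq n+1$. By Theorem~\ref{finite} and the comparison of algebraic and
formal cohomology, there is a constant $\kappa$ with the following property. Let $z$ be
a \v Cech cocycle of order $\leq n$. If its degree is positive, it is a coboundary. If
its degree is $0$, it comes from $U_n\ot K$. In both cases it has a preimage of order
$\leq n$ and of norm $\leq\kappa(n+1)^N\|z\|$.

Let $z$ be a cocycle with values in $\DD^\sS_\lam$. Choose cochains $x_n$ of order
$\leq n$ such that $\|z-x_n\|=\delta_n(z)$. Then $\|dx_n\|\leq\delta_n(z)$. So
$dx_n=dy_n$, where $y_n$ has order $\leq n$ and
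$\|y_n\|\leq\kappa(n+1)^N\delta_n(z)$. The cocycles $x_n-y_n$ converge to $z$. Taking
successive differences, and using that $\sS$ is tempered, we can write $z=\sum z_n$,
where $z_n$ is a cocycle of order $\leq n$ and $(\|z_n\|)$ is $\sS$-small. We lift each
$z_n$ as above. The norms of the lifts again form an $\sS$-small sequence. This proves
the vanishing, and the surjectivity of $U^\sS\to\Gamma(\XX,\DD^\sS_\lam)$.

Let $u$ lie in the kernel of this map. The same approximation argument writes
$u=\sum u_n$, where $u_n\in J_n\ot K$ and $(\|u_n\|)$ is $\sS$-small. Let $(w_k)$ be a
basis of $J_{N+1}$. By Theorem~\ref{finite}(iii), $u_n=\sum_kw_kv_{k,n}$, where
$v_{k,n}\in U_n\ot K$ has norm $O((n+1)^{N+1}\|u_n\|)$. Hence $u\in J_{N+1}U^\sS$, which
is contained in $(\ker\chi_\lam)U^\sS$ by~\ref{generic}.
\end{proof}

We say that a $\DD_\lam^\sS$-module is \emph{of Serre type} if it has a left resolution,
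possibly infinite, by finite direct sums of modules $\DD^\sS_\lam\ot\LL(-\mu)$ with
$\mu$ dominant. For Berthelot's sheaf, every coherent module is of Serre type
\cite[2.3.1]{NH}.

\begin{cor}\label{equiv}
Let $\sS$ be tempered and $\lam$ dominant. Put $U^\sS_\lam=U^\sS/(\ker\chi_\lam)U^\sS$.
Modules of Serre type are acyclic. The functors $\Gamma$ and
$\DD_\lam^\sS\ot_{U_\lam^\sS}-$ are inverse equivalences between these modules and the
$U^\sS_\lam$-modules $M$ which have a resolution by free modules of finite rank and
satisfy $\mathrm{Tor}_i(\DD^\sS_\lam,M)=0$ for $i>0$.
\end{cor}
\begin{proof}
By the second identity of Theorem~\ref{split}, each $\DD^\sS_\lam\ot\LL(-\mu)$ is a
direct summand of a free module of finite rank. It is therefore acyclic, and is the
localization of its module of global sections, which is projective of finite type.

Let $\FF_\bullet\to\MM$ be a resolution as in the definition. Since $\XX$ has finite
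cohomological dimension, $\MM$ and all its syzygies are acyclic. So $\Gamma\FF_\bullet$
is a resolution of $\Gamma\MM$ by projective modules of finite type, and its
localization is $\FF_\bullet$. Thus $\Gamma\MM$ has the stated properties, and its
localization is $\MM$. Conversely, let $M$ be as in the statement. Localizing a
resolution of $M$ by free modules of finite rank gives a resolution of a module of Serre
type. By the same argument, the global sections of this module are $M$.
\end{proof}

\subsection{The converse}
\begin{prop}\label{converse}
If $U^\sS\to\Gamma(\XX,\DD^\sS)$ is onto, then $\sS$ is tempered.
\end{prop}
\begin{proof}
By transposition, the map is also onto for $\lam=-2\rho$. Let $\alpha$ be a root of
maximal height, with root vector $e$. Choose coordinates on $C$ in which the root
subgroup of $\alpha$ is the first factor, with coordinate $x$. Then $e^{(q)}$ acts on
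$\OO_X(C)$ by $\pm\partial_x^{[q]}$. Let $q$ run through the powers of $p$ which exceed
the degree of $\varphi$ in $x$. Since $\binom{q+j}{j}$ is prime to $p$ for $j<q$, there
is a function $\varphi_q\in\OO_X(C)\ot\Z_{(p)}$ with $e^{(q)}\varphi_q=\varphi$.

Let $a\in\sS$, and choose $c_q\in K$ with $|c_q|\leq a_q<p|c_q|$. The integral operator
$A_qe^{(q)}$ has order $\leq(\ell+1)q$, so
$$A=\sum_qc_qA_qe^{(q)}\in\Gamma(\XX,\DD^\sS_{-2\rho}).$$
Let $u\in U^\sS$ be a preimage of $A$. The projections onto the weight spaces of $T$
extend to the completions of $U$ and of $\DD_{-2\rho}(C)$, with norm $\leq1$. Let $u_q$
be the component of $u$ of weight $2\rho+q\alpha$. It acts on $\LL(-2\rho)$ by
$c_qA_qe^{(q)}$. By \eqref{inter},
$$\Theta_\rho\circ\big(u_q-c_qA'_qe^{(q)}\big)=0$$
in the completed ring of differential operators on $C$.

Left multiplication by $\Theta_\rho$ is injective on this ring. Indeed, $\DD(C)$ has a
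basis of operators $\rr(v)\circ f$, where $v$ runs through a basis as in the proof of
Lemma~\ref{division} and $f$ runs through the monomials. A factor $\rr(e_i^{(k)})$ sends
distinct elements of this basis to nonzero multiples of distinct elements.

It follows from \eqref{value} that $u_q\varphi_q=\pm c_qq^{-N}$. Hence
$\|u_q\|\geq|c_q|\,q^N$. By the choice of $\alpha$, the weight $2\rho+q\alpha$ does not
occur in $U_q$, so $\delta_q(u)\geq\|u_q\|\geq qa_q/p$. For $q\leq n<pq$ we obtain
$$na_n\leq p^2\delta_q(u)\leq p^2\delta_{\lfloor n/p\rfloor}(u).$$
Thus $(na_n)$ is $\sS$-small.
\end{proof}

For the full $p$-adic completion, acyclicity fails as well.

\begin{prop}\label{hat}
If $G=SL_5$, then $H^i(\XX,\widehat\DD_\Q)\neq0$ for some $i>0$.
\end{prop}
\begin{proof}
Let $L$ be a \v Cech complex of $\DD\ot V$, and let $\widehat L$ be its $p$-adic
completion. Suppose that $\widehat L_\Q$ is exact in positive degrees. By the open
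mapping theorem, some $p^k$ kills $H^i(\widehat L)$ for all $i>0$. Then $p^{2k}$ kills
$H^i(\widehat L/p^s)=H^i(L/p^s)$ for all $i>0$ and all $s$. For $i\geq2$, it therefore
kills the $p^s$-torsion of $H^i(L)$, which is a quotient of $H^{i-1}(L/p^s)$. But
$H^i(L)$ is a torsion group by Theorem~\ref{finite}. This contradicts
Proposition~\ref{KL}.
\end{proof}

\section{The integral Beilinson--Bernstein theorem}
We can now assemble the results. The integer $c$ is the one of Theorem~\ref{finite}.

\begin{surthm}\label{mainZ}
\begin{enumerate}
\item[(i)] For every $\lam$ and $1\leq i\leq N$, the group $H^i(X,\DD_{\lam,n})$ is
killed by $c\,d_n^{N-i}$.
\item[(ii)] For every $\lam$, the exponent of the cokernel of
$U_n\to\Gamma(X,\DD_{\lam,n})$ divides $c\,d_n^N$. For $\lam=0$ it is a multiple of
$d_{\lfloor n/\ell\rfloor}^N$. Its $p$-adic valuation is then $N\log_pn+O(1)$, uniformly
in $p$ and $n\geq1$.
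\item[(iii)] Let $\lam+\rho$ and $\mu$ be dominant, and put $n=\ell(\lam+\mu+\rho)$. Let
$\MM$ be a $\DD_\lam$-module, and let $\EE$ be an $\OO_X$-submodule such that
$\LL(\mu)\ot\EE$ is acyclic and globally generated. Then $d_n^N$ kills the image of
$H^i(X,\EE)$ in $H^i(X,\MM)$ for $i>0$. If $\lam$ is dominant, then
$d_n^N(\dim\lam)\,\EE\subset\OO_X\cdot\Gamma(X,\MM)$.
\end{enumerate}
\end{surthm}
\begin{proof}
The upper bounds are Theorem~\ref{finite} and Corollary~\ref{modules}. For the lower
bound, apply Proposition~\ref{lower0} to the operators $A_k$ with $k\leq n/\ell$, and
transpose.
\end{proof}

\begin{surthm}\label{mainm}
\begin{enumerate}
\item[(i)] The cokernel of $U^{(m)}\to\Gamma(X,\DD^{(m)})$ has exponent $p^{Nm+O(1)}$.
\item[(ii)] For every $\lam$ and $1\leq i\leq N$, the group $H^i(X,\DD^{(m)}_\lam)$ is
killed by $c\,p^{(N-i)m}$. For $G=SL_{2r}$ with $r\geq2$, the higher cohomology of
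$\DD^{(m)}$ is not killed by $p^{o(m)}$.
\end{enumerate}
\end{surthm}
\begin{proof}
The upper bounds follow from Theorem~\ref{finite}, on passing to the limit over $n$. For
the lower bound in (i), let $m\geq h$. The transpose of $A_{p^{m-h}}$ has order
$\leq p^m$, so it is of level $m$, and Proposition~\ref{lower0} applies. The last
assertion is Corollary~\ref{linear}.
\end{proof}

\begin{surthm}\label{mainS}
For a decay class $\sS$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] The class $\sS$ is tempered.
\item[(b)] The map $U^\sS\to\Gamma(\XX,\DD^\sS)$ is onto.
\item[(c)] For every $\lam$, the sheaf $\DD^\sS_\lam$ is acyclic and its ring of global
sections is $U^\sS/(\ker\chi_\lam)U^\sS$. For dominant $\lam$, modules of Serre type are
acyclic, and $\Gamma$ induces the equivalence of Corollary~\ref{equiv}.
\end{enumerate}
\end{surthm}
\begin{proof}
Proposition~\ref{temp} and Corollary~\ref{equiv} show that (a) implies (c). Condition
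(b) is part of (c), and it implies (a) by Proposition~\ref{converse}.
\end{proof}

\noindent{\bf Remark.} Let $Q\supset B$ be a parabolic subgroup, and let $\lam$ and $\mu$
be characters of $Q$. The proof of Theorem~\ref{finite}(i) uses only the case $i>j$ of
Lemma~\ref{wedge}. This case holds on $G/Q$, since the symmetric powers of the tangent
sheaf are acyclic over $\Q$ by the Grauert--Riemenschneider theorem. So
Theorem~\ref{finite}(i), and the acyclicity in Proposition~\ref{temp}, hold on $G/Q$.
The operators of Theorem~\ref{split} descend to $G/Q$ by direct image. Hence
Corollaries~\ref{modules} and~\ref{equiv} also hold there, with
$\Gamma(\DD^\sS_\lam)$ in place of $U^\sS_\lam$.

\end{document}
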